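\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.75in,9.5in},centering,letterpaper]{geometry}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Hypothesis}[Lemma]{Hypothesis}
\newtheorem{Theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vs}{v^{\mathrm s}}
\newcommand{\vu}{v^{\mathrm u}}
\newcommand{\kz}{\kappa_{\mathrm z}}
\newcommand{\kf}{\kappa_{\mathrm f}}
\newcommand{\mm}{\mu_{\mathrm{Max}}}

\begin{document}

\title{Collapsed snaking of radial localized patterns in reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Computations show that wide radial localized patterns lie on connected snaking branches whose oscillations shrink to a single parameter value as the patterns grow. We construct these branches in every dimension $n\geq2$, for reaction-diffusion systems with or without a gradient structure. Our assumptions are the existence of a nondegenerate one-dimensional front and of a closed curve of nondegenerate target patterns. Curvature makes the wavenumber of the rings drift towards the zigzag boundary, and the branches collapse at the parameter value where the front selects this same wavenumber. We find the rate of collapse, give a criterion for infinitely many folds, and show that a winding number of the target patterns decides between snakes and isolas. For the Swift--Hohenberg equation in two and three dimensions we also prove, without assumptions on fronts or targets, that the Maxwell point is the largest parameter value at which radial localized patterns can become arbitrarily wide.
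\end{abstract}

\section{Introduction}

A localized roll pattern is a patch of periodic stripes in a homogeneous background. In one space dimension such patterns often lie on snaking branches, which oscillate forever across a fixed parameter interval while the patch grows \cite{woods,burke}. Beck et al.\ \cite{beck} derived this diagram from a closed curve of fronts that connect the rolls to the background. Aougab et al.\ \cite{aougab} showed that the winding of the phase along this curve distinguishes snakes from isolas. Van den Berg, Duchesne and Lessard \cite{vdb} have since verified the existence of such curves in two models by computer-assisted proofs. We refer to \cite{review} for a survey.

Radial patterns in the plane behave differently. For the Swift--Hohenberg equation, the computations in \cite{lloyd,mccalla} show a lower snaking branch, a finite stack of isolas, and an upper branch. The upper branch is a connected curve with many folds, but its oscillations shrink towards the Maxwell point. Along it, new rings appear at the center of the pattern and not at its edge.

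The closest analytical work is that of Bramburger et al.\ \cite{bramburger}. They studied conservative systems by a perturbation analysis in dimension $1+\varepsilon$, and derived an averaged equation for the drift of the spatial Hamiltonian along the rolls. Combining their theorems with a numerical computation of that equation, they concluded that branches in two and three dimensions must collapse onto the Maxwell point. As they point out in \cite[\S10]{bramburger}, their analysis does not explain why the upper branch is a connected curve. To our knowledge this question has remained open, as have the rate of collapse and the behavior of systems that have no Maxwell point.

We answer these questions using an idea from the work of Roberts and Sandstede \cite{rs} on one-dimensional contact defects. They glue two fronts that select different Turing wavenumbers. A small advection term makes the wavenumber drift along the family of Turing patterns, and an exchange lemma turns this drift into a connection. In the radial problem, the curvature term $\frac{n-1}{r}u_r$ supplies the drift, and the two pieces to be glued are a target pattern and a front. The selection of the zigzag wavenumber by target patterns was predicted formally by Pomeau and Manneville \cite{pm}; see also \cite{cn}. The use of $1/r$ as a dynamical variable follows Scheel \cite{scheel}.

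\subsection{Main Results}

Our general result is Theorem~\ref{t:general} in Section~\ref{s:setup}. Here we state it for the Swift--Hohenberg equation
\begin{equation}\label{e:sh}
u_t=-(1+\Delta)^2u-\mu u-P'(u),\qquad x\in\R^n,
\end{equation}
where $P(u)=-\frac\nu3u^3+\frac14u^4$ or $P(u)=-\frac\nu4u^4+\frac16u^6$. Its energy is
\[
E^n_\mu[u]=\int_{\R^n}\Big(\tfrac12\big((1+\Delta)u\big)^2+\tfrac\mu2u^2+P(u)\Big)\,dx .
\]
Let $\E(\kappa,\mu)$ be the energy per unit length of the one-dimensional rolls with wavenumber $\kappa$. A \emph{target pattern} is a smooth radial steady state that converges to rolls as $r=|x|\to\infty$.

\begin{Hypothesis}\label{h:sh}
For some $\mu_*>0$ there is a roll with wavenumber $\kappa_*$ and $\E=\E_\kappa=0$. At $\mu=\mu_*$ there is a one-dimensional front from this roll to $u=0$, and there is a closed curve of target patterns, parametrized by $\sigma\in\R/\Z$, that converge to this roll. The roll, the front and the targets are nondegenerate in the sense of Hypotheses~\ref{h:roll}, \ref{h:front} and~\ref{h:target}.
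\end{Hypothesis}

Let $w\in\Z$ be the number of turns made by the far-field phase of the targets as $\sigma$ goes once around the curve. In the plane, this phase is $\kappa_*r+J(\sigma)\log r+O(1)$ for a periodic function $J$. Let $\Sigma$ be the energy of the front, defined in \eqref{e:Sigma}.

\begin{Theorem}[Collapsed Snaking]\label{t:sh}
Let $n\geq2$ and assume Hypothesis~\ref{h:sh}. If $w\neq0$, then \eqref{e:sh} has $|w|$ unbounded $C^1$ curves of radial localized steady states. If $w=0$, it has infinitely many closed curves of them. Each state resembles the target pattern with label $\sigma$ up to a radius $L$, where it ends in the front. As $L\to\infty$,
\[
\mu-\mu_*=\frac{\kappa_*\E_{\kappa\kappa}J(\sigma)-\Sigma}{\E_\mu L}+o(L^{-1})\quad(n=2),\qquad
\mu-\mu_*=-\frac{(n-1)\Sigma}{\E_\mu L}+o(L^{-1})\quad(n\geq3),
\]
where the derivatives of $\E$ are taken at $(\kappa_*,\mu_*)$. If $n=2$ and $J$ is not constant, each unbounded curve has infinitely many folds.
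\end{Theorem}

Each circuit of $\sigma$ changes the number of rings by $|w|$ while the front keeps its shape, so the rings are indeed created at the center. For $n\geq3$, Theorem~\ref{t:general} gives a different criterion for folds.

As with the hypotheses in \cite{beck,rs}, we have not verified Hypothesis~\ref{h:sh} for a specific equation. Our second result does not need it. Define the one-dimensional Maxwell point by
\[
\mm:=\inf\{\mu:\ E^1_\mu[\phi]\geq0\text{ for all }\phi\in H^2(\R)\}.
\]
It is finite because $P(u)\geq-Cu^2$. It is positive when rolls bifurcate subcritically, that is, for $\nu^2>27/38$ in the quadratic-cubic case and $\nu>0$ in the cubic-quintic case, since small rolls then have negative energy at $\mu=0$.

\begin{Theorem}[Threshold at the Maxwell Point]\label{t:maxwell}
Let $n\in\{2,3\}$ and $\mm>0$.
\begin{enumerate}
\item[(i)] There are $C,c>0$, and for each $\delta>0$ a constant $C_\delta$, such that every radial steady state $u\in H^2(\R^n)$ of \eqref{e:sh} with $\mu\geq\mm+\delta$ satisfies
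\[
\int_0^\infty r^{n-2}u^2\,dr\leq C\delta^{1-n},\qquad |u(r)|\leq C_\delta\,\e^{-cr}.
\]
\item[(ii)] For every sufficiently large $M$ there is a radial steady state with $\|u\|_{L^2}^2=M$ at a parameter value $\mu(M)$, and $\mu(M)\to\mm$ as $M\to\infty$.
\end{enumerate}
\end{Theorem}

In one dimension, the computed snaking interval extends to both sides of the Maxwell point \cite{burke}. Part (i) shows that, above the Maxwell point, no family of radial patterns of any shape can grow in this way for $n=2,3$. Part (ii) shows that the threshold is sharp.

\subsection{Paper Outline}

Section~\ref{s:intuition} describes the mechanism informally. Section~\ref{s:drift} derives the drift along the rolls. Section~\ref{s:setup} contains the exchange lemma, the remaining hypotheses and Theorem~\ref{t:general}, which is proved in Section~\ref{s:proof}. Theorems~\ref{t:sh} and~\ref{t:maxwell} are proved in Sections~\ref{s:gradient} and~\ref{s:maxwell}. Section~\ref{s:discussion} lists what remains open.

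\section{Intuition and the Geometry of Phase Space}\label{s:intuition}

This section is heuristic and is not used in the proofs. In the phase space of the one-dimensional steady-state equation, the rolls form a cylinder with phase $\varphi$ and wavenumber $\kappa$ as coordinates. In \cite{rs}, a small speed $c$ produces a drift across this cylinder with $\kappa'$ proportional to $c$. Curvature produces instead a drift $\kappa'\approx g(\kappa,\mu)/r$. Since $1/r$ is not integrable, the wavenumber travels all the way to a zero $\kz(\mu)$ of $g$, and it arrives at an algebraic rate $r^{-\beta}$.

For a system with $m$ components, the solutions that are smooth at $r=0$ form an $m$-dimensional family. Convergence to the cylinder imposes $m-1$ conditions, so target patterns come in curves. Let $\sigma$ parametrize such a curve. A front at a large radius $L$ accepts only one phase and, up to a curvature correction, only one wavenumber $\kf(\mu)$. Joining the target to the front therefore requires
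\[
\kz(\mu)+J(\sigma)L^{-\beta}\approx\kf(\mu)+\frac{\mathrm{const}}{L},\qquad \varphi(L;\sigma)\in2\pi\Z .
\]
The first equation determines $\mu$ and forces it towards a solution of $\kz(\mu)=\kf(\mu)$. The second determines $L$. This leaves $\sigma$ as the branch parameter.

In one dimension, symmetry fixes the center of the pattern and the front runs through a loop. For wide radial patterns the front is fixed and the center runs through a loop.

\section{Spatial Dynamics of Rolls under Curvature}\label{s:drift}

We consider steady states of $u_t=D\Delta u+f(u,\mu)$, where $u\in\R^m$, $x\in\R^n$ with $n\geq2$, $f$ is smooth, and $D$ is an invertible matrix. With $U=(U_1,U_2)=(u,u_r)$ and $\rho=1/r$, radial steady states solve
\begin{equation}\label{e:ode}
U_1'=U_2,\qquad U_2'=-D^{-1}f(U_1,\mu)-(n-1)\rho\,U_2,\qquad \rho'=-\rho^2,\qquad \mu'=0 .
\end{equation}
The invariant set $\rho=0$ carries the one-dimensional equation. The system is reversible under $\mathcal R(U_1,U_2,\rho,\mu)=(U_1,-U_2,-\rho,\mu)$.

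\subsection{Rolls}

\begin{Hypothesis}[Rolls]\label{h:roll}
At $\mu=\mu_*$ the one-dimensional equation has a solution $u=\gamma_*(\kappa_*x)$, where $\kappa_*>0$ and $\gamma_*$ is even with minimal period $2\pi$. Its Floquet multiplier $1$ has geometric multiplicity one and algebraic multiplicity two, and it has no other multipliers on the unit circle.
\end{Hypothesis}

The operator $\mathcal A=\kappa^2D\partial_\varphi^2+f_u(\gamma,\mu)$ on $2\pi$-periodic functions, evaluated at this roll, has its kernel spanned by the odd function $\gamma_*'$. It is therefore invertible on even functions. The implicit function theorem gives a smooth family $\gamma(\varphi;\kappa,\mu)$ of even rolls, and we set $\Gamma=(\gamma,\kappa\gamma_\varphi)$. At $\varphi=\kappa x$, the functions $\gamma_\varphi$ and $\gamma_\kappa+x\gamma_\varphi$ are independent solutions of the linearized equation. Hence $\Gamma$ parametrizes a cylinder for each $\mu$. By reversibility, this cylinder has $m-1$ stable and $m-1$ unstable normal directions.

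Let $\gamma_{\mathrm{ad}}$ span the kernel of $\mathcal A^*$, and let $\langle\cdot,\cdot\rangle$ be the inner product averaged over one period. Up to a common factor, the transverse and longitudinal phase diffusion coefficients are
\[
d_\perp=\langle\gamma_{\mathrm{ad}},D\gamma_\varphi\rangle,\qquad
d_\parallel=\langle\gamma_{\mathrm{ad}},D(\gamma_\varphi+2\kappa\gamma_{\varphi\kappa})\rangle .
\]
We have $d_\parallel\neq0$. Otherwise $\mathcal A\chi=-D(\gamma_\varphi+2\kappa\gamma_{\varphi\kappa})$ would have a periodic solution $\chi$. Then $\frac12x^2\gamma_\varphi+x\gamma_\kappa+\chi$ would solve the linearized equation, and the multiplier $1$ would have multiplicity at least three. We define
\begin{equation}\label{e:g}
g(\kappa,\mu):=-(n-1)\,\kappa\,d_\perp/d_\parallel .
\end{equation}

\begin{Hypothesis}[Zigzag Wavenumber]\label{h:zigzag}
We have $g(\kappa_*,\mu_*)=0$ and $\beta:=-g_\kappa(\kappa_*,\mu_*)>0$.
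\end{Hypothesis}

The zeros of $g$ near $(\kappa_*,\mu_*)$ then form a curve $\kappa=\kz(\mu)$. We write $\beta(\mu)=-g_\kappa(\kz(\mu),\mu)$ and $y=\kappa-\kz(\mu)$. The symbol $\beta$ without an argument always means $\beta(\mu_*)$.

\subsection{Drift along the Roll Family}

Let $\mathcal C$ be the periodic orbit of \eqref{e:ode} given by $\gamma_*$ at $\rho=0$ and $\mu=\mu_*$. It has four center directions, and all its center multipliers equal $1$. We use the following standard result \cite{fenichel,hps}. For every finite $k$, the orbit $\mathcal C$ has local center, center-stable and center-unstable manifolds of class $C^k$. The last two have invariant $C^k$ foliations by strong stable and strong unstable fibers. The center manifold contains all nearby rolls. It is $\mathcal R$-invariant if the cut-off in its construction is chosen $\mathcal R$-invariant.

We can thus write the center manifold as $U=\mathcal U(p)$ with $p=(\varphi,\kappa,\rho,\mu)$, in such a way that
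\begin{equation}\label{e:param}
\mathcal U=\Gamma\ \text{ at }\rho=0,\qquad \mathcal R\ \text{ acts by }\ (\varphi,\kappa,\rho,\mu)\mapsto(-\varphi,\kappa,-\rho,\mu).
\end{equation}
Fix an integer $\ell\geq\beta+6$, and take $k$ large enough that all coefficients below are $C^3$.

\begin{Lemma}[Averaging]\label{l:avg}
The parametrization can be chosen so that \eqref{e:param} holds and the flow $p'=G(p)$ on the center manifold is given by $\rho'=-\rho^2$, $\mu'=0$ and
\begin{equation}\label{e:nf}
\varphi'=\kappa+\rho^2h_1(\kappa,\rho,\mu)+\rho^\ell h_2(p),\qquad
\kappa'=\rho\,g(\kappa,\mu)+\rho^3h_3(\kappa,\rho,\mu)+\rho^\ell h_4(p),
\end{equation}
where $h_2,h_4$ are $2\pi$-periodic in $\varphi$.
\end{Lemma}

\begin{proof}
At $\rho=0$ the flow is $\varphi'=\kappa$, $\kappa'=0$. Let $X_i$ and $Y_i$ be the coefficients of $\rho^i$ in $\varphi'$ and $\kappa'$, where $1\le i<\ell$. By reversibility, they have parities $(-1)^i$ and $(-1)^{i+1}$ in $\varphi$. Let bars denote averages in $\varphi$, and let $\zeta,\xi$ be the solutions with zero average of
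\[
\kappa\zeta_\varphi=Y_i-\bar Y_i,\qquad \kappa\xi_\varphi=X_i+\zeta-\bar X_i .
\]
The substitution $(\varphi,\kappa)\to(\varphi+\rho^i\xi,\kappa+\rho^i\zeta)$ commutes with $\mathcal R$. It replaces $X_i,Y_i$ by their averages and leaves lower orders unchanged. We apply it for $i=1,\dots,\ell-1$. By parity, $\bar X_i=0$ for odd $i$ and $\bar Y_i=0$ for even $i$. This gives \eqref{e:nf} with $\bar Y_1$ in place of $g$.

To identify $\bar Y_1$, insert $u=\gamma+\rho u_1+O(\rho^2)$ into $D(u''+(n-1)\rho u')+f(u,\mu)=0$. At order $\rho$ we obtain
\[
\mathcal Au_1+\bar Y_1D(\gamma_\varphi+2\kappa\gamma_{\varphi\kappa})+(n-1)\kappa D\gamma_\varphi=0 .
\]
Pairing with $\gamma_{\mathrm{ad}}$ gives $\bar Y_1=g$.
\end{proof}

\begin{Lemma}[Drift Estimates]\label{l:drift}
Let $\theta=\frac12\min\{1,\beta\}$. Consider solutions of \eqref{e:nf} with $\rho=1/r$ whose data at $r=R$ are $C^1$ functions of $(\sigma,\mu)$ in a compact rectangle. Assume that $|y(R)|$, $|\mu-\mu_*|$ and $1/R$ are sufficiently small. Then the solutions exist for all $r\geq R$ and satisfy $|y(r)|\leq|y(R)|+O(R^{-2})$. The following hold uniformly in $(\sigma,\mu)$ as $r\to\infty$.
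\begin{enumerate}
\item[(a)] $y,\,y_\mu=O(r^{-\theta})$, $\ \varphi_\mu=O(r)$, and $y_r=O(|y|/r+r^{-3})$.
\item[(b)] $r^{\beta(\mu)}y_\sigma$ converges to a continuous function $j(\sigma,\mu)$, and $\varphi_\sigma=O\big((1+r^{1-\beta(\mu)})\log r\big)$.
\item[(c)] If $\beta<2$, then $r^{\beta(\mu)}y$ converges to a function $J(\sigma,\mu)$ with $J_\sigma=j$.
\item[(d)] If $\beta\geq2$, then $y=O(r^{-3/2})$, $\varphi-\kz(\mu)r$ converges to a function $\psi(\sigma,\mu)$, and $\varphi_\sigma\to\psi_\sigma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have
\begin{equation}\label{e:y}
y'=-r^{-1}\big(\beta(\mu)+O(y)\big)y+O(r^{-3}),
\end{equation}
and the bracket is at least $\frac78\beta$ while $y$ and $\mu-\mu_*$ are small. This gives the first bound and shows that $y=O(r^{-c})$ for each $c<\min\{\frac78\beta,2\}$. The estimates for $y$ and $y_r$ in (a) and (d) follow.

Let $(\Phi,Z)$ be the derivative of $(\varphi,y)$ with respect to $\sigma$ or $\mu$. Set $\iota=0$ in the first case and $\iota=1$ in the second. Since $g(\kz(\mu),\mu)=0$ for all $\mu$,
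\begin{align*}
\Phi'&=O(1)Z+O(r^{-\ell})\Phi+\iota\,O(1),\\
Z'&=-r^{-1}\big(\beta(\mu)+O(r^{-\theta})\big)Z+O(r^{-\ell})\Phi+\iota\,O(r^{-1-\theta}).
\end{align*}
For $\iota=1$, the quantity $S=r^\theta|Z|+r^{-1}|\Phi|$ satisfies $S'\leq(-c/r+Cr^{-1-\theta})S+C/r$ with $c>0$. It is therefore bounded, which completes (a).

For $\iota=0$, the quantity $S=r^{\beta(\mu)}|Z|+r^{-2}|\Phi|$ satisfies $S'\leq Cr^{-1-\theta}S$ and is bounded. Hence $(r^{\beta(\mu)}Z)'=O(r^{-1-\theta})$ and $\Phi'=O(r^{-\beta(\mu)})$, which proves (b).

If $\beta<2$, then \eqref{e:y} gives $(r^{\beta(\mu)}y)'=O(r^{-1-\theta})\,r^{\beta(\mu)}y+O(r^{\beta(\mu)-3})$. Both coefficients are integrable, so $r^{\beta(\mu)}y$ converges uniformly. Together with (b), this proves (c). If $\beta\geq2$, then $\varphi'-\kz(\mu)$ and $\Phi'$ are $O(r^{-3/2})$, which proves (d).
\end{proof}

\section{Set up and Hypotheses}\label{s:setup}

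Straightening the invariant manifolds and fibers of $\mathcal C$ gives Fenichel coordinates $(p,\vs,\vu)$ with $\vs,\vu\in\R^{m-1}$; see \cite{fenichel,schecter}. In these coordinates \eqref{e:ode} becomes
\begin{equation}\label{e:fen}
p'=G(p)+B[\vs,\vu],\qquad (\vs)'=A^{\mathrm s}\vs,\qquad(\vu)'=A^{\mathrm u}\vu .
\end{equation}
The matrices $A^{\mathrm s},A^{\mathrm u}$ and the bilinear map $B$ depend on $(p,\vs,\vu)$. The variables $\rho$ and $\mu$ are unchanged, because they are constant on strong fibers.

We take $\varphi\in\R$ and use Floquet frames for $\vs,\vu$. Shifting $\varphi$ by $2\pi$ may then reverse the signs of some of their components. These signs affect no estimate, and we suppress them. Let
\[
\V_\delta=\{|\kappa-\kappa_*|,\ |\rho|,\ |\mu-\mu_*|,\ |\vs|,\ |\vu|\leq\delta\}.
\]
For suitable inner products there is a $\lambda>0$ such that $A^{\mathrm s}\leq-\lambda$ and $A^{\mathrm u}\geq\lambda$ on $\V_\delta$, as quadratic forms, for all small $\delta$. Put $\epsilon=\lambda/100$. On $\mathcal C$, the only nonzero entry of the Jacobian $G_p$ is $\partial\varphi'/\partial\kappa=1$. If we give $\varphi$ a small weight in the norm of $p$, we therefore have $\|G_p\|\leq\epsilon$ on $\V_\delta$ for all small $\delta$.

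The next lemma is a version of Deng's lemma \cite{deng,schecter}. We include a proof of the form that we need.

\begin{Lemma}[Exchange Lemma]\label{l:exchange}
Let $\delta$ be small and $T$ large. Suppose that $p^{\mathrm c}(t)$ solves $p'=G(p)$ and stays in $\V_{\delta/2}$ for $0\leq t\leq T$, and let $|\vs_0|,|\vu_1|\leq\delta/2$. Then \eqref{e:fen} has a unique solution in $\V_\delta$ on $[0,T]$ with
\[
p(0)=p^{\mathrm c}(0),\qquad\vs(0)=\vs_0,\qquad\vu(T)=\vu_1 .
\]
The quantities $\vu(0)$, $\vs(T)$ and $p(T)-p^{\mathrm c}(T)$ are $C^1$ functions of $(p^{\mathrm c}(0),\vs_0,\vu_1,T)$. They and their first derivatives are $O(\e^{-\lambda T/4})$.
\end{Lemma}

\begin{proof}
Evaluate $A^{\mathrm s},A^{\mathrm u},B$ along a given continuous path in $\V_\delta$, and solve \eqref{e:fen} with the stated boundary data. The result satisfies
\[
|\vs|\leq\delta\e^{-\lambda t},\qquad|\vu|\leq\delta\e^{-\lambda(T-t)},\qquad|p-p^{\mathrm c}|\leq C\e^{(\epsilon-\lambda)T},
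\]
and it lies in $\V_\delta$ for large $T$. Schauder's theorem gives a solution. Every solution in $\V_\delta$ with these data obeys the same bounds.

Let $(\dot p,\dot v^{\mathrm s},\dot v^{\mathrm u})$ be the difference of two such solutions, or a solution of the variational equation along one of them. With $\Xi=|\dot p|+|\dot v^{\mathrm s}|+|\dot v^{\mathrm u}|$, we have
\begin{align*}
|\dot v^{\mathrm s}|'&\leq-\lambda|\dot v^{\mathrm s}|+C\delta\e^{-\lambda t}\,\Xi,\qquad\qquad
|\dot v^{\mathrm u}|'\geq\lambda|\dot v^{\mathrm u}|-C\delta\e^{-\lambda(T-t)}\,\Xi,\\
|\dot p|'&\leq\epsilon|\dot p|+C\delta\big(\e^{-\lambda t}|\dot v^{\mathrm u}|+\e^{-\lambda(T-t)}|\dot v^{\mathrm s}|+\e^{-\lambda T}\,\Xi\big).
\end{align*}
Let $S$ be the least constant such that, on $[0,T]$,
\[
|\dot v^{\mathrm s}|\leq S\e^{-\lambda t/2},\qquad|\dot v^{\mathrm u}|\leq S\e^{2\epsilon T-\lambda(T-t)/2},\qquad|\dot p|\leq S\e^{2\epsilon t}.
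\]
Then $\Xi\leq3S\e^{2\epsilon t}$, and the last bracket above is at most $CS\e^{(2\epsilon-\lambda/2)T}$. Integrating the three inequalities gives
\[
S\leq|\dot p(0)|+|\dot v^{\mathrm s}(0)|+|\dot v^{\mathrm u}(T)|+C\delta S .
\]
For small $\delta$, this proves uniqueness. It also shows that the linearized boundary-value problem has trivial kernel, so the solution is $C^1$ in the data, and it bounds the derivatives of $\vu(0)$ and $\vs(T)$.

Subtracting the variational equation of $p^{\mathrm c}$ and using Gronwall's inequality gives $|\dot p-\dot p^{\mathrm c}|\leq CS\e^{(3\epsilon-\lambda/2)T}$. Finally, differentiation in $T$ corresponds to the bounded datum $\dot v^{\mathrm u}(T)=-(\vu)'(T)$. It adds the endpoint terms $(\vs)'(T)$ and $(p-p^{\mathrm c})'(T)$, which are $O(\e^{(\epsilon-\lambda)T})$.
\end{proof}

We fix such a $\delta$ and write $\V=\V_\delta$. It remains to describe how solutions enter and leave $\V$.

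\begin{Hypothesis}[Front]\label{h:front}
We have $f(0,\mu)=0$, and $U=0$ is a hyperbolic equilibrium of the one-dimensional equation at $\mu=\mu_*$. This equation has a solution $U_{\mathrm f}=(u_{\mathrm f},u_{\mathrm f}')$ such that $U_{\mathrm f}(x)\to0$ as $x\to\infty$ and $U_{\mathrm f}(x)-\Gamma(\kappa_*x;\kappa_*,\mu_*)\to0$ as $x\to-\infty$. Along $U_{\mathrm f}$, the stable manifold of $0$ and the center-unstable manifold of the roll intersect transversely in $\R^{2m}$. The wavenumber $\kf(\mu)$ selected by the continuation of this front, defined below, satisfies $\kf'(\mu_*)\neq\kz'(\mu_*)$.
\end{Hypothesis}

We translate $U_{\mathrm f}$ by a multiple of the period so that it lies in $\V_{\delta/4}$ for $x\leq0$. There it has $\vs=0$, $\kappa=\kappa_*$ and $\varphi=\kappa_*x$.

The set $\{U=0\}$ is invariant and normally hyperbolic for \eqref{e:ode}. Its stable manifold is a $C^k$ family of $m$-dimensional manifolds $W^{\mathrm s}(\rho,\mu)$, and solutions on it with $\rho\geq0$ decay exponentially. By transversality, $(\varphi,\vs)$ are coordinates on $W^{\mathrm s}(\rho,\mu)$ near $U_{\mathrm f}(0)$. Its intersection with the section $\varphi\in2\pi\Z$ is thus a graph
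\begin{equation}\label{e:out}
\kappa=K(\vs,\rho,\mu),\qquad\vu=V(\vs,\rho,\mu).
\end{equation}
We set $\kf(\mu)=K(0,0,\mu)$ and $\Lambda(\rho,\mu)=K(0,\rho,\mu)-\kz(\mu)$. Then $\Lambda=0$ and $\Lambda_\mu\neq0$ at $(0,\mu_*)$, and we define
\begin{equation}\label{e:ab}
a:=-\frac{\Lambda_\rho(0,\mu_*)}{\Lambda_\mu(0,\mu_*)},\qquad b:=\frac1{\Lambda_\mu(0,\mu_*)}\neq0 .
\end{equation}

For each $q\in\R^m$ there is a unique radial solution $U(r;q,\mu)$ that is regular at $r=0$ and has $u(0)=q$. It depends smoothly on $(q,\mu)$.

\begin{Hypothesis}[Target Patterns]\label{h:target}
There is a smooth embedding $q:\R/\Z\to\R^m$ such that $U(r;q(\sigma),\mu_*)$ exists for all $r$ and converges to the orbit of $\gamma_*$ as $r\to\infty$, uniformly in $\sigma$. For each $\sigma$, the solutions of the linearized radial equation that are regular at $r=0$ and grow at most polynomially form a one-dimensional space.
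\end{Hypothesis}

The last condition says that $\partial_\sigma U$ is the only such solution, up to a factor. The curve of targets plays a role similar to that of the strain-displacement relations in \cite{ms}.

Fix $R$ so large that the targets lie in $\V_{\delta/4}$ for $r\geq R$, and that their data at $r=R$ are as small as Lemma~\ref{l:drift} requires. Since they never leave $\V$, they have $\vu=0$, so their $p$-components solve \eqref{e:nf}. Lemma~\ref{l:drift} defines $j(\sigma)$ and either $J(\sigma)$ or $\psi(\sigma)$, where we omit the argument $\mu_*$. We define the winding number $w$ by $\varphi(R;\sigma+1)=\varphi(R;\sigma)+2\pi w$, and we set
\[
Q(\sigma)=\begin{cases}b\,J'(\sigma),&\beta<2,\\ b\,j(\sigma)+a\,\psi'(\sigma)/\kappa_*,&\beta=2,\\ a\,\psi'(\sigma)/\kappa_*,&\beta>2.\end{cases}
\]
By a \emph{fold} we mean a local extremum of $\mu$ along a branch.

\begin{Theorem}[Collapsed Snaking in Reaction-Diffusion Systems]\label{t:general}
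Assume Hypotheses~\ref{h:roll}, \ref{h:zigzag}, \ref{h:front} and~\ref{h:target}. For each large integer $N$ there is a regular $C^1$ arc $(u_{N,\sigma},\mu_N(\sigma))$, $\sigma\in[0,1]$, of exponentially localized radial steady states, with radii $L=L_N(\sigma)$. The following hold, with all limits taken as $N\to\infty$ and uniform in $\sigma$.
\begin{enumerate}
\item[(i)] We have $\kappa_*L/(2\pi N)\to1$, and the solution lies in $\V$ for $R\leq r\leq L$. Locally uniformly, $u_{N,\sigma}$ converges to the target pattern with label $\sigma$, and $u_{N,\sigma}(L+\cdot)$ converges to $u_{\mathrm f}$.
\item[(ii)] The end $\sigma=1$ of arc $N$ joins the end $\sigma=0$ of arc $N-w$ in a $C^1$ fashion. The arcs form $|w|$ unbounded curves if $w\neq0$, and infinitely many isolas if $w=0$.
\item[(iii)] The parameter satisfies
\[
\mu_N(\sigma)-\mu_*=\begin{cases}aL^{-1}+bJ(\sigma)L^{-\beta}+o(L^{-\beta}),&\beta\leq1,\\ aL^{-1}+o(L^{-1}),&\beta>1.\end{cases}
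\]
\item[(iv)] We have $L^{\min\{\beta,2\}}\mu_N'(\sigma)\to Q(\sigma)$. If $Q$ takes both signs, every arc with large $N$ contains a fold. If $Q$ has no zeros, no such arc does.
\item[(v)] There is a $\delta_1>0$ with the following property. Let $u$ be a regular radial solution with $|\mu-\mu_*|<\delta_1$ and $\operatorname{dist}(u(0),q(\R/\Z))<\delta_1$. Suppose that, for some $L>1/\delta_1$, it lies in $\V$ on $[R,L]$ and satisfies $|U(L+x)-U_{\mathrm f}(x)|<\delta_1$ for all $x\geq0$. Then it lies on one of the arcs.
\end{enumerate}
\end{Theorem}

The collapse point is characterized by $\kf(\mu_*)=\kz(\mu_*)$. This condition makes sense without an energy, and it replaces the Maxwell condition in non-gradient systems.

\section{Proof of Theorem~\ref{t:general}}\label{s:proof}

We first solve the matching conditions in the hyperbolic directions. This leaves two scalar equations, which we solve for $\mu$ and $L$. Throughout, $\sigma\in[-1,2]$, $\mu$ lies in a small fixed interval around $\mu_*$, and $L$ is large.

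\paragraph{The core.} Let $\Pi(q,\mu)\in\R^{m-1}$ be the $\vu$-component of $U(R;q,\mu)$. It vanishes at $(q(\sigma),\mu_*)$. Take a vector in the kernel of $\Pi_q$ at such a point, and consider the corresponding regular solution of the linearized equation.

Since $\vu=0$ along the target, \eqref{e:fen} shows that this solution has $\dot v^{\mathrm u}=0$ for all $r\geq R$. Hence $\dot p$ solves the variational equation of \eqref{e:nf} with $\dot\rho=\dot\mu=0$. It grows at most polynomially by the estimate for $\iota=0$ in the proof of Lemma~\ref{l:drift}, and the same then holds for $\dot v^{\mathrm s}$. By Hypothesis~\ref{h:target}, the kernel of $\Pi_q$ is therefore one-dimensional, so $\Pi_q$ is onto.

Extend $\sigma$ to a tubular neighborhood of the curve $q(\R/\Z)$. Then $\sigma$ and $\xi:=\Pi(q,\mu)$ are coordinates for $q$ near this curve. The regular solutions at $r=R$ take the form
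\begin{equation}\label{e:in}
p=p_0(\sigma,\xi,\mu),\qquad\vs=\vs_0(\sigma,\xi,\mu),\qquad\vu=\xi .
\end{equation}
From now on, $\varphi(r;\sigma,\mu)$ and $y(r;\sigma,\mu)$ refer to the solution of \eqref{e:nf} with data $p_0(\sigma,0,\mu)$ at $r=R$. Lemma~\ref{l:drift} applies to this family.

\paragraph{The hyperbolic directions.} For small $\xi$ and $\zeta$, apply Lemma~\ref{l:exchange} on $[R,L]$ with the data
\[
p(R)=p_0(\sigma,\xi,\mu),\qquad\vs(R)=\vs_0(\sigma,\xi,\mu),\qquad\vu(L)=V(\zeta,1/L,\mu).
\]
The center solution stays in $\V_{\delta/2}$ by Lemma~\ref{l:drift}. In view of \eqref{e:in} and \eqref{e:out}, we obtain a regular localized solution if
\[
\xi=\vu(R),\qquad\zeta=\vs(L),
\]
and if at $r=L$ the phase equals $2\pi N$ and the wavenumber equals $K(\zeta,1/L,\mu)$.

The right-hand sides of the two displayed equations are $O(\e^{-\lambda L/4})$ in $C^1$. The contraction principle gives unique small solutions $\xi,\zeta$. They are $C^1$ functions of $(\sigma,\mu,L)$ and obey the same bound.

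Since $\|G_p\|\leq\epsilon$, the first and second derivatives of the center flow over $[R,L]$ are $O(\e^{3\epsilon L})$. We may therefore set $\xi=\zeta=0$ in the two remaining conditions at the cost of an exponentially small error. They become
\begin{align}
y(L;\sigma,\mu)&=\Lambda(1/L,\mu)+\mathcal O,\label{e:m1}\\
\varphi(L;\sigma,\mu)&=2\pi N+\mathcal O.\label{e:m2}
\end{align}
Here $\mathcal O$ denotes functions of $(\sigma,\mu,L)$ that are $O(\e^{-\lambda L/8})$ in $C^1$. They depend on $N$ only through its parity, via the suppressed signs.

\paragraph{The wavenumber equation.} We have $y,y_\mu=O(L^{-\theta})$, while $\Lambda_\mu$ is bounded away from zero. Hence \eqref{e:m1} has a unique solution $\mu=\hat\mu(L,\sigma)$. It is $C^1$, and $\hat\mu-\mu_*=O(L^{-\theta})$. In particular $L^{\beta(\hat\mu)-\beta}\to1$, so Lemma~\ref{l:drift} gives, at $\mu=\hat\mu$,
\begin{equation}\label{e:yL}
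y_\sigma=L^{-\beta}\big(j(\sigma)+o(1)\big),\qquad
y=\begin{cases}L^{-\beta}\big(J(\sigma)+o(1)\big),&\beta<2,\\ O(L^{-3/2}),&\beta\geq2.\end{cases}
\end{equation}
Expanding $\Lambda$ at $(0,\mu_*)$ and using \eqref{e:ab}, we find
\[
\hat\mu-\mu_*=aL^{-1}+b\,y+O\big(L^{-2}+|\hat\mu-\mu_*|^2\big).
\]
Together with \eqref{e:yL}, this is the expansion in (iii). Differentiating \eqref{e:m1} and using Lemma~\ref{l:drift}(a) gives
\begin{equation}\label{e:dmu}
\hat\mu_\sigma=L^{-\beta}\big(b\,j(\sigma)+o(1)\big),\qquad
\hat\mu_L=-\big(a+o(1)\big)L^{-2}+O(|y|/L).
\end{equation}

\paragraph{The phase equation.} Substitute $\mu=\hat\mu$ into \eqref{e:m2}. The left-hand side equals $\kappa_*L+O(L^{1-\theta})$. Its total derivative in $L$ is
\[
\varphi_r+\varphi_\mu\hat\mu_L=\kappa_*+o(1)+O(L^{-1}+|y|)=\kappa_*+o(1).
\]
Thus \eqref{e:m2} has a unique large solution $L=L_N(\sigma)$ for each large $N$. It is $C^1$, and $\kappa_*L_N/(2\pi N)\to1$. We set $\mu_N(\sigma)=\hat\mu(L_N(\sigma),\sigma)$.

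The arc is regular because $\sigma$ is a coordinate for $u(0)$. Since $(\xi,\zeta,1/L,\mu)\to(0,0,0,\mu_*)$, the convergence statements in (i) follow from continuous dependence on the data.

\paragraph{Folds.} Differentiating \eqref{e:m2} in $\sigma$ and using $\varphi_\mu\hat\mu_\sigma=O(L^{1-\beta})$ gives
\[
L_N'=-\frac{\varphi_\sigma+O(L^{1-\beta})}{\kappa_*+o(1)},\qquad\mu_N'=\hat\mu_\sigma+\hat\mu_LL_N' .
\]
If $\beta<2$, then $L_N'=O((1+L^{1-\beta})\log L)$ and $\hat\mu_L=O(L^{-2}+L^{-1-\beta})$. Their product is $o(L^{-\beta})$, so $L^\beta\mu_N'\to bJ'$.

If $\beta\geq2$, then $L_N'\to-\psi'/\kappa_*$ and $L^2\hat\mu_L\to-a$. Hence
\[
\mu_N'=L^{-\beta}\big(b\,j+o(1)\big)+L^{-2}\big(a\psi'/\kappa_*+o(1)\big).
\]
This proves the limit in (iv). The statements about folds follow because the convergence is uniform.

\paragraph{Uniqueness and connectivity.} A solution as in (v) stays small for large $r$, so it lies on $W^{\mathrm s}$. After a change of $L$ by $O(\delta_1)$, it satisfies \eqref{e:out} with phase $2\pi N$ for some $N$. It also satisfies \eqref{e:in} with small $\xi$. Each of the preceding steps had a unique solution, which proves (v).

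Replacing $\sigma$ by $\sigma+1$ gives the same regular solutions, with the phase lifted by $2\pi w$. Uniqueness therefore gives $u_{N,\sigma+1}=u_{N-w,\sigma}$ for $\sigma\in[-1,1]$.

Finally, different pairs $(N,\sigma)$ with $\sigma\in[0,1)$ give different solutions. Indeed, $u(0)$ determines $\sigma$. Moreover, $|\vu|$ grows by a definite factor during each turn in $\V$, so a solution can be close to $U_{\mathrm f}(0)$ at only one of its crossings of $\varphi\in2\pi\Z$ in $\V$. This proves (ii) and completes the proof. \qed

\section{Proof of Theorem~\ref{t:sh}}\label{s:gradient}

We compute $\beta$, $a$ and $b$ for any gradient system. Thus let $D$ be symmetric and $f=-\nabla_uW$, with $W(0,\mu)=0$. The energy per unit length of the rolls is
\[
\E(\kappa,\mu)=\frac1{2\pi}\int_0^{2\pi}\Big(\tfrac12\kappa^2\gamma_\varphi\cdot D\gamma_\varphi+W(\gamma,\mu)\Big)\,d\varphi .
\]
We may take $\gamma_{\mathrm{ad}}=\gamma_\varphi$. Since $\gamma$ is a critical point of this functional, $\E_\kappa=\kappa d_\perp$. Differentiating again gives $\E_{\kappa\kappa}=d_\parallel\neq0$. Hence $g=-(n-1)\E_\kappa/\E_{\kappa\kappa}$. Hypothesis~\ref{h:zigzag} therefore reduces to $\E_\kappa(\kappa_*,\mu_*)=0$, and
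\[
\beta=n-1 .
\]

Along solutions of \eqref{e:ode}, the function $H=W(u,\mu)-\frac12u'\cdot Du'$ satisfies
\begin{equation}\label{e:H}
H'=(n-1)\rho\;u'\cdot Du' .
\end{equation}
On rolls, $H=\E-\kappa\E_\kappa$. One-dimensional fronts have $H=0$, so $\kf(\mu)$ solves $\E-\kappa\E_\kappa=0$, whereas $\kz(\mu)$ solves $\E_\kappa=0$. Implicit differentiation at $(\kappa_*,\mu_*)$ gives $\kf'-\kz'=\E_\mu/(\kappa_*\E_{\kappa\kappa})$. The last condition in Hypothesis~\ref{h:front} is thus equivalent to $\E_\mu\neq0$, and
\[
b=\kappa_*\E_{\kappa\kappa}/\E_\mu .
\]

Since $H=0$ on the front, its energy density is $u_{\mathrm f}'\cdot Du_{\mathrm f}'$. The average of this density over the limiting roll is $\kappa_*\E_\kappa=0$. Hence the limit
\begin{equation}\label{e:Sigma}
\Sigma:=\lim_{i\to\infty}\int_{-X_i}^\infty u_{\mathrm f}'\cdot Du_{\mathrm f}'\,dx,\qquad X_i=\frac{2\pi i}{\kappa_*},\quad i\in\Z,
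\end{equation}
exists.

To find $a$, fix $\mu=\mu_*$. For small $\rho_0\geq0$, let $U^{\rho_0}(x)$ be the solution that starts at $x=0$ on the graph \eqref{e:out}, with $\varphi=0$, $\vs=0$ and $\rho=\rho_0$. It decays exponentially as $x\to\infty$, uniformly in $\rho_0$. By \eqref{e:H},
\begin{equation}\label{e:dH}
\frac{\partial}{\partial\rho_0}H\big(U^{\rho_0}(-X_i)\big)\Big|_{\rho_0=0}=-(n-1)\int_{-X_i}^\infty u_{\mathrm f}'\cdot Du_{\mathrm f}'\,dx .
\end{equation}
We evaluate the left-hand side in Fenichel coordinates. On $[-X_i,0]$ we have $\vs=0$, so $p$ solves \eqref{e:nf}. Because $g(\kappa_*,\mu_*)=0$, the derivative of $(\varphi,\kappa,\rho)(-X_i)$ at $\rho_0=0$ is $(O(X_i),\Lambda_\rho,1)$. Both $\vu(-X_i)$ and its derivative tend to zero exponentially as $i\to\infty$.

On the center manifold at $\rho=0$ we have $H_\varphi=0$ and $H_\kappa=-\kappa\E_{\kappa\kappa}$. At $\varphi\in2\pi\Z$ we also have $H_\rho=0$, because $H$ is $\mathcal R$-invariant and so is even in $\rho$ there by \eqref{e:param}. Letting $i\to\infty$ in \eqref{e:dH} gives $\kappa_*\E_{\kappa\kappa}\Lambda_\rho=(n-1)\Sigma$. Therefore
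\[
a=-(n-1)\Sigma/\E_\mu ,
\]
which has the form of the classical Gibbs--Thomson relation.

The steady Swift--Hohenberg equation is a gradient system for $(u,v)$ with $v=(1+\Delta)u$, where
\begin{equation}\label{e:shsys}
D=\begin{pmatrix}0&-1\\-1&0\end{pmatrix},\qquad W=uv-\tfrac12v^2+\tfrac\mu2u^2+P(u).
\end{equation}
Integration by parts shows that $\E$ is the energy per unit length used in the introduction. Moreover, $\E_\mu$ is half the mean of $u^2$ over the roll, so it is positive. Theorem~\ref{t:sh} now follows from Theorem~\ref{t:general}. For $n=2$ we have $\beta=1$, and $Q=bJ'$ takes both signs unless the periodic function $J$ is constant. \qed

\section{Proof of Theorem~\ref{t:maxwell}}\label{s:maxwell}

Here we replace the averaged drift by the exact identity \eqref{e:H}, which is of Pohozaev type. Let $n\in\{2,3\}$. For a radial function $u$, set
\[
e(r)=\sum_{i=0}^3|u^{(i)}(r)|^2,\qquad\mathcal L_\mu(u)=\tfrac12(u+u'')^2+\tfrac\mu2u^2+P(u).
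\]
Constants $C$ in this section depend only on $n$ and $P$.

\begin{Lemma}\label{l:apriori}
Let $u\in H^2(\R^n)$ be a nonzero radial steady state with $\mu\geq0$. Then $\mu\leq C$, $e\leq C$, and
\begin{equation}\label{e:ell}
e(r)\leq C\int_{r-1}^{r+1}u^2\,dr',\qquad r\geq1 .
\end{equation}
Moreover, for $s\geq2$, $t\in[0,2]$ and integers $0\leq k\leq n-1$,
\begin{equation}\label{e:tail}
\int_s^\infty r^k\mathcal L_{\mm}(tu)\,dr\geq-Cs^ke(s)-Ck\int_s^\infty r^{k-1}e\,dr .
\end{equation}
\end{Lemma}

\begin{proof}
Testing the equation with $u$ gives $\mu\leq\sup_z(-P'(z)/z)$.

Next let $\omega(x)=\exp(-\sqrt{1+|x-x_0|^2})$, whose first and second derivatives are bounded by $C\omega$, and test with $\omega u$. We have $uP'(u)\geq\frac12u^4-Cu^2$ and $\int\omega|\nabla u|^2\leq\int\omega|u||\Delta u|+C\int\omega u^2$. Young's inequality then gives
\[
\int\omega\big(|\Delta u|^2+u^4\big)\leq C\int\omega u^2\leq\frac12\int\omega u^4+C .
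\]
So $u$ is bounded in $H^2$ on unit balls, and hence in $L^\infty$. It therefore solves a linear equation with bounded coefficients. Interior elliptic estimates give $\|u\|_{C^3(B_{1/2}(x_0))}\leq C\|u\|_{L^2(B_1(x_0))}$, which yields $e\leq C$ and \eqref{e:ell}.

Extend $tu|_{[s,\infty)}$ to a function in $H^2(\R)$, using a cubic polynomial on $[s-1,s]$ and zero to the left of $s-1$. The added part has energy at most $Ce(s)$, and $E^1_{\mm}\geq0$. This proves \eqref{e:tail} for $k=0$. The general case follows by writing $r^k=s^k+k\int_s^r\tau^{k-1}\,d\tau$ and exchanging the integrals.
\end{proof}

\paragraph{Proof of (i).} We may assume $u\neq0$, so that $\delta\leq C$. For \eqref{e:shsys} we have $H=W+u'v'$ and $H'=-2(n-1)u'v'/r$. Since $v-u-u''=(n-1)u'/r$, it follows that
\[
(r^{n-1}H)'=(n-1)r^{n-2}\Big(\mathcal L_\mu(u)-(u'v)'-\frac{(n-1)^2}{2r^2}(u')^2\Big).
\]
Integrate this over $[s,\infty)$ with $s\geq2$. We have $|H|+|u'v|\leq Ce$ there, and $r^{n-1}e$ is integrable by \eqref{e:ell}, so there is no contribution from infinity. We obtain
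\[
\int_s^\infty r^{n-2}\mathcal L_\mu(u)\,dr\leq Cs^{n-1}e(s)+C\int_s^\infty\big((n-2)r^{n-3}+r^{n-4}\big)e\,dr .
\]
Subtracting \eqref{e:tail} with $k=n-2$ and $t=1$ gives
\begin{equation}\label{e:key}
\delta\int_s^\infty r^{n-2}u^2\,dr\leq Cs^{n-1}e(s)+C\int_s^\infty r^{2n-6}e\,dr .
\end{equation}

First take $s=2$. For $n=2$, the right-hand side is bounded. For $n=3$, \eqref{e:ell} bounds it by $CY+CY^{-1}\int_2^\infty ru^2\,dr$ for every $Y\geq2$, and we choose $Y$ to be a large multiple of $1/\delta$. In both cases we obtain the integral bound in (i).

Now take $s\geq C/\delta$ with $C$ large. By \eqref{e:ell}, the part of the last integral in \eqref{e:key} that involves $u$ on $[s,\infty)$ can be absorbed on the left. Hence
\begin{equation}\label{e:key2}
\delta\int_s^\infty r^{n-2}u^2\,dr\leq Cs^{n-1}\sup_{[s-1,s]}e .
\end{equation}

The equilibrium $U=0$ is hyperbolic, uniformly for $\mm\leq\mu\leq C$. By roughness of exponential dichotomies, there are $\epsilon_0,c,r_0>0$ such that, whenever $e\leq\epsilon_0$ on an interval $(r_1,r_2)$ with $r_0\leq r_1<r_2\leq\infty$,
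\begin{equation}\label{e:dich}
e(r)\leq C\big(\e^{-2c(r-r_1)}+\e^{-2c(r_2-r)}\big),\qquad r_1<r<r_2 .
\end{equation}
By \eqref{e:ell} and the integral bound, the set $\{e\geq\epsilon_0\}$ meets at most $K_\delta$ of the intervals $[i,i+1]$, $i\in\Z$, for some $K_\delta$ depending only on $\delta$. Let $r_*$ be its largest element, or $r_*=0$ if it is empty.

If $r_*$ is large in terms of $\delta$, then $[r_*/2,r_*-1]$ contains an interval of length $r_*/(4K_\delta+4)$ on which $e<\epsilon_0$. Apply \eqref{e:key2} at the midpoint of this interval. Its left-hand side is at least $\delta\epsilon_0/C$, by \eqref{e:ell} at $r_*$. Its right-hand side is controlled by \eqref{e:dich}. Thus
\[
\delta\epsilon_0\leq Cr_*^{n-1}\exp\Big(-\frac{c\,r_*}{4K_\delta+4}\Big),
\]
which bounds $r_*$ in terms of $\delta$. The pointwise bound in (i) follows from \eqref{e:dich} with $r_2=\infty$.

\paragraph{Proof of (ii).} Let $I(M)$ be the infimum of $E^n_0$ over radial $u\in H^2(\R^n)$ with $\|u\|_{L^2}^2\leq M$. Minimizing sequences are bounded in $H^2$ because $P(u)\geq-Cu^2$. The radial subspace of $H^2(\R^n)$ embeds compactly in $L^k$ for $2<k<\infty$ \cite{strauss}, and $P$ has no terms of degree below three. Hence there is a minimizer $u_M$. It is a steady state for a Lagrange multiplier $\mu(M)\geq0$, and $\mu(M)=0$ unless $\|u_M\|_{L^2}^2=M$.

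Given $\mu'\in(0,\mm)$, choose $\phi\in C_c^\infty(\R)$ with $E^1_{\mu'}[\phi]<0$. Use $i$ equally spaced disjoint copies of $\phi$ as a radial profile. Its energy $E^n_{\mu'}$ is $-c_1i^n+O(i^{n-1})$ and its squared norm is $c_2i^n+O(i^{n-1})$, with $c_1,c_2>0$. Taking the largest admissible $i$, and then letting $\mu'\to\mm$, we obtain
\begin{equation}\label{e:upper}
I(M)\leq-\tfrac12\mm M+o(M).
\end{equation}
In particular $u_M\neq0$ for large $M$, so Lemma~\ref{l:apriori} applies to it.

For $r\geq2$ and $t\in[0,2]$, the energy density of $tu_M$ at $\mu=\mm$ differs from $\mathcal L_{\mm}(tu_M)$ by at most $Ce/r$. We use \eqref{e:tail} with $k=n-1$ and $s=2$, and split the remaining integral at $r=M^{1/n}$. This gives
\begin{equation}\label{e:lower}
E^n_{\mm}[tu_M]\geq-C-C\int_2^\infty r^{n-2}e\,dr\geq-CM^{1-1/n},\qquad0\leq t\leq2 .
\end{equation}
Since $E^n_{\mm}[u_M]=I(M)+\frac12\mm\|u_M\|_{L^2}^2$, the bounds \eqref{e:upper} and \eqref{e:lower} imply that $\|u_M\|_{L^2}^2/M\to1$ and $E^n_{\mm}[u_M]=o(M)$.

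The polynomials $\pi_M(t)=E^n_{\mm}[tu_M]/M$ have degree at most six, and their coefficients are bounded by Lemma~\ref{l:apriori}. Each of their limits is nonnegative on $[0,2]$ and vanishes at $t=1$. Therefore $\pi_M'(1)\to0$. The equation for $u_M$ gives
\[
\pi_M'(1)=\big(\mm-\mu(M)\big)\,\|u_M\|_{L^2}^2/M .
\]
Hence $\mu(M)\to\mm>0$, and so $\|u_M\|_{L^2}^2=M$ for large $M$. \qed

\section{Discussion}\label{s:discussion}

We have reduced the bifurcation diagram of wide radial patterns to one front and one curve of target patterns. The front and the zigzag boundary determine where the branch collapses. The targets determine whether it is connected and, in the plane, how it oscillates. Several questions remain.

\paragraph{Verification of the hypotheses.} Theorems~\ref{t:sh} and~\ref{t:general} are conditional. The growth from the center seen in \cite{mccalla} is what a closed curve of targets with $w\neq0$ would produce, but we have not proved that such a curve exists for \eqref{e:sh}. The methods of \cite{vdb} treat rolls and fronts. Extending them to targets would require validated bounds for the algebraically decaying far field.

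\paragraph{The intermediate isolas.} The finite stack of isolas between the lower and upper branches occurs at moderate radii. It lies outside the limit $L\to\infty$, and our results do not explain it.

\paragraph{Repelling zigzag wavenumbers.} Gradient systems always have $\beta=n-1$, but we see no constraint on the sign of $\beta$ in general. If $\beta<0$, the drift carries the wavenumber away from $\kz$. We expect wide radial patterns then to exist on an open parameter interval. We have not proved this, and we know no model in which $\beta<0$.

\paragraph{Stability.} We have considered only existence. The plateau of our solutions approaches the zigzag boundary, so stability against non-radial perturbations is likely to depend on the algebraically small corrections found in Lemma~\ref{l:drift}.

\end{document}
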